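# Ohm's law for the Hodge bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bottom of the Kontsevich–Zorich spectrum in large genus. To two marked Riemann surfaces we attach a conductance, computed from their period matrices. When most points have large injectivity radius, we show that it is asymptotic to the electrical conductance of the quasi-Fuchsian manifold between the surfaces. It is therefore at least $cg/T$ at Teichmüller distance $T$.

It follows that, in the principal stratum and as $g\to\infty$, a proportion at least $c/T$ of the time-$T$ exponents is $O(T^{-1}\log T)$. It also follows that the asymptotic Lagrangian has, uniformly in the genus, at best a logarithmic modulus of continuity. This is a finite-time form of the prediction $\lambda_g\to0$. We do not prove the prediction itself.

## 1. Introduction

### Motivation

Let $1=\lambda_1\geq\dots\geq\lambda_g\geq0$ be the Kontsevich–Zorich exponents of a component of a stratum of abelian differentials. Forni proved that $\lambda_g>0$ [For], and Avila and Viana proved that the exponents are distinct [AV]. Bell, Delecroix, Gadre, Gutiérrez-Romo and Schleimer extended simplicity to all quadratic strata [BDGGS]. These arguments treat one genus at a time. They do not say where the exponents go as the genus grows.

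In the principal stratum $\mathcal H(1,\dots,1)$ the mean of the exponents tends to $1/4$ [EKZ, CMZ]. For the smallest exponent there is an algebraic bound. A zero of order $k$ gives a quotient of the Hodge bundle of normalised degree $1/(k+1)$, and so $\lambda_g\leq1/(k+1)$ [EKMZ, BEW]. This says nothing useful when all zeros are simple. Even so, the numerical tables of [KZ] suggest a positive answer to the following.

**Question 1.1.** Does $\lambda_g$ tend to zero in the principal stratum?

The simplest way for this to fail would be hyperbolicity that is uniform in the genus.

**Question 1.2.** Is there $\epsilon>0$ with the following property? For every sufficiently large fixed $T$, and for a typical surface of large genus, the cocycle at time $T$ has no singular value in $[e^{-\epsilon T},e^{\epsilon T}]$.

We show that the answer to Question 1.2 is no. The obstruction comes from hyperbolic geometry in dimension three.

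### Conductance

Suppose that $X$ and $Y$ are marked Riemann surfaces of genus $g\geq2$, at Teichmüller distance $d(X,Y)$. Each gives a Hodge norm on $H^1(X;\mathbb R)$. The singular values of the identity, from the first norm to the second, have the form $e^{\pm\sigma_1},\dots,e^{\pm\sigma_g}$ with $\sigma_i\geq0$. We define the *Hodge conductance* to be
$$G(X,Y)=\sum_{i=1}^g\operatorname{sech}^2\sigma_i .$$
This is a smoothed count of the classes that are neither expanded nor contracted. Along a typical orbit of the diagonal flow, the numbers $\sigma_i/t$ converge to the exponents $\lambda_i$.

The pair $(X,Y)$ also determines a quasi-Fuchsian manifold $M$ [Ber]. Let $u$ be the harmonic function on $M$ with boundary values zero on $X$ and one on $Y$. The *capacity* is
$$\operatorname{Cap}(X,Y)=\int_M|\nabla u|^2 .$$

We call $X$ *$\eta$-planar* if the points of hyperbolic injectivity radius less than $1/\eta$ make up at most a fraction $\eta$ of its area. Our main result equates the two conductances.

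**Theorem 5.4.** *For all $T,\epsilon>0$ there is $\eta>0$ as follows. Suppose that $X$ is $\eta$-planar and that $d(X,Y)\leq T$. Then*
$$\Bigl|\,G(X,Y)-\frac1{2\pi}\operatorname{Cap}(X,Y)\Bigr|\leq\epsilon g .$$

The capacity obeys Ohm's law: resistance grows at most linearly with length.

**Theorem 6.3.** *There is a universal $c_1>0$ so that, for all $X$ and $Y$,*
$$\operatorname{Cap}(X,Y)\geq c_1\,\frac{g-1}{1+d(X,Y)} .$$

Both theorems are deterministic, and they apply along every Teichmüller geodesic, abelian or quadratic. Planarity holds high in any residual tower of normal covers. It also holds for Weil–Petersson random surfaces of large genus [Mon].

Planarity cannot be dropped. Join $g$ tori by very short slits and flow for time $T$. Every $\sigma_i$ is then close to $T$, so $G$ is close to $g\operatorname{sech}^2T$.

### The principal stratum

Let $(X,\omega)$ be a Masur–Veech random surface in the principal stratum of genus $g$.

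**Theorem 7.1.** *There is a universal $c>0$ so that, for each $T$, the following holds with probability tending to one as $g\to\infty$. Every $Y$ with $t=d(X,Y)\leq T$ satisfies*
$$G(X,Y)\geq\frac{cg}{1+t}\qquad\text{and}\qquad\#\Bigl\{i:\sigma_i\leq\frac12\log\frac{8(1+t)}c\Bigr\}\geq\frac{cg}{2(1+t)} .$$

This answers Question 1.2, in all directions at once.

There is also a consequence for the Oseledets splitting itself. Parametrise the rays of the Teichmüller disc of $(X,\omega)$ by $\theta\in\mathbb R/2\pi\mathbb Z$. Almost every ray has a stable subspace, which is Lagrangian by [For]. Let $\Pi(\theta)$ be the projection onto it that is orthogonal for the Hodge norm of $X$.

**Theorem 7.3.** *There are universal $c',h_0>0$ so that, for each $h\in(0,h_0)$, the following holds with probability tending to one as $g\to\infty$:*
$$\sup_{|s|\leq h}\ \frac1g\int\|\Pi(\theta+s)-\Pi(\theta)\|_{\mathrm{HS}}^2\,\frac{d\theta}{2\pi}\ \geq\ \frac{c'}{\log(1/h)} .$$

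So no Hölder estimate for the asymptotic Lagrangian, even in mean square, is uniform in the genus.

### What is not proved

In Theorem 7.1 the genus tends to infinity before the time does. Question 1.1 takes the limits in the other order. We have not been able to exchange them, and Question 1.1 remains open.

### Earlier work

The planar identity behind Theorem 5.4 is due to Bergman and Schiffer [BS]. See [TT] for its operator form and [SS] for its interpretation as scattering. The approximation step follows the pattern of Kazhdan's theorem on Bergman metrics and of Lück's theorem [Lüc]. McMullen [McM] proves the former and compares Jacobians of finite covers with Teichmüller distance.

The proof of Theorem 6.3 adapts the comparison between harmonic and Thurston norms in [BSV, BD]. It uses the volume estimates assembled in [KM]. The presence of zero in the spectrum of hyperbolic three-space [Lot] suggested the result, and the terminology comes from Landauer's formula for the conductance of a wire.

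As far as we know, the comparison between period matrices and capacity is new, as are its consequences for the cocycle.

## 2. Strategies

### A local density

The conductance $G(X,Y)$ is the integral of a Bergman density, taken for the average of the two Hodge norms. This density is a supremum over holomorphic forms, so test forms estimate it.

### Transplanting

On the universal cover the extremal forms are explicit. They come from the Cauchy transform of one component of the domain of discontinuity. Their energy near the limit set is uniformly small. We show that at most points of a planar surface they can be moved from the disc to $X$ with small error. The density is then nearly the normal derivative of $u$ at infinity, and its integral is the flux of $u$.

### Ohm's law

The Euler class of the surface is bounded, so it is represented on $M$ by a closed two-form of universally bounded norm. This form has integral $4\pi(g-1)$ over each level set of $u$, up to sign. The middle level sets lie in a region of volume $O(g(1+d))$. The Cauchy–Schwarz inequality then bounds the energy of $u$ from below.

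### Random surfaces

Bowen, Rafi and Vallejos [BRV] show that random surfaces in the principal stratum are planar for the flat metric. In Appendix A we deduce planarity for the hyperbolic metric.

## 3. Preliminaries

Throughout, $C$ denotes a universal constant that may change from line to line. For standard facts on quasiconformal maps and on the Cauchy and Beurling transforms we refer to [AIM].

### 3.1. Norms

Let $dA$ denote Euclidean area. For a one-form $\psi=a\,dz+b\,d\bar z$ we set
$$\|\psi\|^2=\int(|a|^2+|b|^2)\,dA .$$
This is invariant under conformal and anti-conformal maps. We have
$$\frac i2\int\psi\wedge\bar\psi=\|\psi^{1,0}\|^2-\|\psi^{0,1}\|^2,\qquad\Bigl|\int\psi\wedge\psi'\Bigr|\leq2\|\psi\|\,\|\psi'\|. \tag{3.1}$$

Using the Teichmüller map, we regard $Y$ as a second conformal structure on $X$. Its dilatation is $K=e^{2d(X,Y)}$, and $\|\psi\|_Y^2\leq K\|\psi\|_X^2$. A norm with no conformal structure indicated is taken for $X$. The Hodge norm $\|[\psi]\|_Y$ of a class is the least $Y$-norm of a closed representative.

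Let $m$ be one quarter of hyperbolic area, so that $m(X)=\pi(g-1)$. Given $x\in X$, we use a universal covering $\mathbb D\to X$ that sends $0$ to $x$, with coordinate $z$. For a holomorphic form $\alpha$ we write $\alpha(x)$ for its coefficient at $z=0$. Then $\|\alpha\|^2=\int_X|\alpha(x)|^2\,dm$.

### 3.2. Two densities

Taking suprema over non-zero $\alpha\in H^{1,0}(X)$, we define
$$b(x)=\sup\frac{|\alpha(x)|^2}{\|\alpha\|_X^2},\qquad\kappa(x)=\sup\frac{2|\alpha(x)|^2}{\|\alpha\|_X^2+\|[\alpha]\|_Y^2}.$$

**Lemma 3.1.** *We have $\kappa\leq b$, $\int b\,dm=g$ and $\int\kappa\,dm=G(X,Y)$.*

*Proof.* Let $Q$ be the positive operator on $H^1(X;\mathbb R)$ with $\langle Q\xi,\xi\rangle_X=\|\xi\|_Y^2$. Both norms are compatible with the intersection form. So the Hodge star of $X$ conjugates $Q$ to $Q^{-1}$. Thus there is an $X$-orthonormal basis $a_i,*a_i$ of eigenvectors, with eigenvalues $e^{2\sigma_i}$ and $e^{-2\sigma_i}$.

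The forms $\alpha_i=(a_i+\sqrt{-1}\,{*a_i})/\sqrt2$ are an $X$-orthonormal basis of $H^{1,0}(X)$. Their classes are $Y$-orthogonal, with $\|[\alpha_i]\|_Y^2=\cosh2\sigma_i$. Since $(1+\cosh2\sigma)/2=\cosh^2\sigma$, we find
$$b=\sum_i|\alpha_i|^2,\qquad\kappa=\sum_i|\alpha_i|^2\operatorname{sech}^2\sigma_i .$$
Now integrate. ∎

### 3.3. Simultaneous uniformisation

Fix $x\in X$ and lift both conformal structures to $\mathbb D$. There is a unique $K$-quasiconformal homeomorphism $w$ of the sphere with the following properties.

- On $\mathbb D$ it is conformal, with $w(z)=1/z+\sum_{k\geq1}b_kz^k$.
- The map $v(z)=w(1/\bar z)$ is anti-conformal on $\mathbb D$ for the structure $Y$.

Set $\Omega^+=w(\mathbb D)$ and $\Omega^-=v(\mathbb D)$. The maps $v$ and $w$ agree on the unit circle. Its image is a quasicircle, and so has zero area. The map $w$ conjugates the deck group to the quasi-Fuchsian group $\Gamma$ with $M=\mathbb H^3/\Gamma$.

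Let $A(x)$ be the Euclidean area of $\Omega^-$. By the area theorem,
$$A(x)=\pi-\pi\sum_kk|b_k|^2\leq\pi .$$
Also, $\Omega^-$ lies in the disc of radius two.

**Lemma 3.2.** *We have $\displaystyle\operatorname{Cap}(X,Y)=2\pi\int_X\frac{A(x)}{\pi^2}\,dm(x)$.*

*Proof.* For $\zeta\in\Omega^+$, put
$$D(\zeta)=\frac1{\pi^2}\int_{\Omega^-}\frac{dA(y)}{|\zeta-y|^4}.$$
The area form $D\,dA$ is natural under Möbius maps, so it descends to $X$. Letting $\zeta=w(z)$ and $z\to0$, we see that it equals $\pi^{-2}A(x)\,dm$.

The lift of $u$ is the visual measure of $\Omega^-$. In the upper half-space,
$$u(\zeta,t)=\frac{t^2}\pi\int_{\Omega^-}\frac{dA(y)}{(|\zeta-y|^2+t^2)^2}.$$
The hyperbolic Hodge star on one-forms is $t^{-1}$ times the Euclidean one. So the closed two-form $*du$ extends smoothly to $\Omega^+$, where it restricts to $2\pi D\,dA$. By symmetry it extends smoothly to $\Omega^-$.

Apply Stokes' theorem to $(u-1)\,{*du}$ on the compact manifold $M\cup X\cup Y$. Only $X$ contributes, and the lemma follows. ∎

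## 4. Good points

In this section $(X_n)$ is a sequence with $X_n$ being $\eta_n$-planar and $\eta_n\to0$. The genus then tends to infinity. We suppress the index $n$.

Let $P$ be the orthogonal projection from square-integrable $(1,0)$-forms onto $H^{1,0}(X)$. Suppose that $V\subseteq U\subseteq X$ are open. Suppose that $(e_k)$ is an orthonormal basis of the square-integrable holomorphic forms on $U$, and that the $e_k$ are also orthogonal on $V$. We extend each $e_k$ by zero. Expanding the $\alpha_i$ in this basis gives
$$\int_Vb\,dm=\sum_k\|Pe_k\|^2\,\|e_k\|_V^2. \tag{4.1}$$

**Lemma 4.1.** *If $m(E)=o(g)$ then $\int_Eb\,dm=o(g)$.*

*Proof.* If the disc $|z|<r$ embeds in $X$, then the mean value inequality gives $b(x)\leq1/(\pi r^2)$. So $b\leq C$ wherever the injectivity radius is at least $1/2$. It suffices to show that the remaining set carries mass $o(g)$.

That set lies in the standard collars of the closed geodesics of length $\ell<1$ [Bus, Section 4.1]. In such a collar, at distance $s$ from the core, the injectivity radius satisfies
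$$\sinh(\operatorname{inj})=\sinh(\ell/2)\cosh s .$$
The boundary of the collar is at distance $s_1$, where $\operatorname{sech}s_1=\tanh(\ell/2)$. The collars are disjoint, each has area more than three, and $\operatorname{inj}<1$ on them. By planarity there are $o(g)$ of them.

Identify a collar conformally with $(0,H)\times\mathbb R/2\pi\mathbb Z$, with complex coordinate $\zeta$. A point with $\operatorname{inj}<1/2$ is separated from the ends by flat distance at least
$$\frac{2\pi}\ell\int_s^{s_1}\operatorname{sech}t\,dt\ \geq\ \frac{2\pi}\ell(\operatorname{sech}s-\operatorname{sech}s_1)\ \geq\ \pi\Bigl(\frac1{\sinh(1/2)}-1\Bigr)>1 .$$
The form $e^{k\zeta}d\zeta$ has at most a fraction $e^{-2|k|}$ of its mass in $1<\operatorname{Re}\zeta<H-1$. By (4.1), this sub-annulus has $b$-mass at most $\sum_{k\in\mathbb Z}e^{-2|k|}<2$. ∎

Let $\beta(x)$ be the integral of the lift of $b\,dm$ over $|z|<1/2$. For the Bergman density of the disc itself, this integral is $1/3$.

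**Definition 4.2.** A point $x$ is *$\eta$-good* if the disc $B=\{|z|<1-\eta\}$ embeds in $X$ and $\beta(x)\geq1/3-\eta$.

**Lemma 4.3.** *For each $\eta>0$, the points that are not $\eta$-good have measure $o(g)$.*

*Proof.* The disc $|z|<1/2$ has $m$-measure $\pi/3$. So $\int\beta\,dm=\pi g/3$ by Fubini's theorem, and the mean of $\beta$ is at least $1/3$.

Fix $r\in(1/2,1)$. Let $E$ be the set of $x$ for which $|z|<r$ does not embed. Off $E$, we apply (4.1) to the normalised monomials $e_k$ on that disc. This gives
$$\beta(x)=\sum_{k\geq0}\|Pe_k\|^2(2r)^{-2k-2}\leq\frac1{4r^2-1}. \tag{4.2}$$

The $(\log3)$-neighbourhood $E'$ of $E$ has bounded injectivity radius, so it has measure $o(g)$. By Fubini's theorem and Lemma 4.1,
$$\int_E\beta\,dm\leq\frac\pi3\int_{E'}b\,dm=o(g).$$
Thus, off $E$, the non-negative function $(4r^2-1)^{-1}-\beta$ has mean at most $(4r^2-1)^{-1}-1/3+o(1)$. Apply Markov's inequality and let $r$ tend to one. ∎

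At a good point we identify $B$ with its image in $X$.

**Lemma 4.4.** *For all $N$ and $\epsilon>0$, the following holds for all sufficiently small $\eta$. Suppose that $x$ is an $\eta$-good point of any surface. Suppose that $p$ is a holomorphic one-form on $\mathbb D$ whose coefficient is a polynomial of degree at most $N$. Then*
$$\|(1-P)(1_Bp)\|\leq\epsilon\|p\|_{\mathbb D}.$$

*Proof.* Take $r=1-\eta$ in (4.2). For each $k$ we obtain
$$4^{-k-1}\|(1-P)e_k\|^2\leq\frac1{4r^2-1}-\frac13+\eta .$$
The right-hand side tends to zero with $\eta$. Now expand $1_Bp$ in $e_0,\dots,e_N$. ∎

## 5. The Landauer formula

### 5.1. Transplanting forms

Write $R_\delta$ for the set $\{1-\delta<|z|<1\}$. Suppose that $\tau\colon(0,1]\to(0,\infty)$ tends to zero at zero. Suppose that $U$ and $V$ are continuous on $\overline{\mathbb D}$ and lie in $W^{1,2}(\mathbb D)$. We call $(U,V)$ a *$\tau$-tame pair* if

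- $U$ is harmonic,
- $U=V$ on the unit circle, and
- $\|dU\|_{R_\delta}+\|dV\|_{R_\delta}\leq\tau(\delta)$ for all $\delta\in(0,1]$.

**Lemma 5.1.** *For all $\tau$ and $\epsilon>0$, the following holds for all sufficiently small $\eta$. Suppose that $x$ is $\eta$-good and that $(U,V)$ is $\tau$-tame. Set*
$$\alpha=P(1_B\,\partial U),\qquad\alpha'=P(1_B\,\partial\bar U).$$
*Then there is $\phi\in W^{1,2}(X)$ so that each of*
$$\|\alpha-1_B\,\partial U\|,\qquad\|\bar\alpha'-1_B\,\bar\partial U\|,\qquad\|\alpha+\bar\alpha'+d\phi-1_B\,dV\|$$
*is at most $\epsilon$.*

*Proof.* Choose $\delta<1/2$ with $\tau(\delta)$ small compared to $\epsilon$. Choose $N$ with $(1-\delta)^{2N+2}\leq1/2$.

Monomials are orthogonal on $R_\delta$, and those of degree greater than $N$ have at least half of their mass there. So the part of $\partial U$ of degree greater than $N$ has norm at most $\sqrt2\,\tau(\delta)$. The rest has norm at most $\tau(1)$, and Lemma 4.4 applies to it. This gives the first estimate. The second is the same estimate for $\bar U$.

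The function $f=V-U$ vanishes on the unit circle. Integrating along radii gives
$$\int_{R_\delta}|f|^2\,dA\leq C\delta^2\|df\|^2_{R_\delta}.$$
Take a cut-off $\chi$ that equals one on $|z|\leq1-\delta$, vanishes on $|z|\geq1-\delta/2$, and has $|\nabla\chi|\leq C/\delta$. Then $\phi=\chi f$ satisfies $\|d\phi-df\|_{\mathbb D}\leq C\tau(\delta)$. If $\eta<\delta/2$ then $\phi$ is supported in $B$. The third estimate follows from this and the first two. ∎

### 5.2. The extremal pairs

With the notation of Section 3.3, we abbreviate $A=A(x)$ and set
$$F(\zeta)=\frac1\pi\int_{\Omega^-}\frac{dA(y)}{\zeta-y}.$$
This function is continuous on the sphere and holomorphic on $\Omega^+$. Its derivative $F_{\bar\zeta}$ is the indicator function of $\Omega^-$, and $F_\zeta$ is the Beurling transform of that function. The transform is an isometry of $L^2$. Also, $F(\zeta)=A/(\pi\zeta)+O(\zeta^{-2})$ at infinity. Therefore
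$$\|d(F\circ w)\|_X^2+\|d(F\circ v)\|_Y^2=\|dF\|_{\mathbb C}^2=2A,\qquad(F\circ w)'(0)=\frac A\pi. \tag{5.1}$$

**Lemma 5.2.** *For each $K_0$ there is $\tau$ so that, whenever $K\leq K_0$, the pairs*
$$(F\circ w,\ F\circ v)\qquad\text{and}\qquad\Bigl(\bar z+\sum_{k\geq1}b_kz^k,\ v\Bigr)$$
*are $\tau$-tame. Moreover, $A$ has a positive lower bound depending only on $K_0$.*

*Proof.* The $K_0$-quasiconformal maps $w$ that are conformal on $\mathbb D$, and normalised as above, form a compact family. This gives the lower bound on $A$.

For $\delta\leq1/2$, let $a(\delta)$ be the supremum over the family of the area of
$$w\bigl(\{1-\delta\leq|z|\leq(1-\delta)^{-1}\}\bigr).$$
Then $a(\delta)$ tends to zero with $\delta$. Otherwise some limiting map would send the unit circle to a set of positive area.

The Beurling transform is bounded on $L^4$, and $A\leq\pi$. So $\|dF\|_E^2\leq C\operatorname{area}(E)^{1/2}$ for every measurable $E\subseteq\mathbb C$. It follows that
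$$\|d(F\circ w)\|_{R_\delta}^2\leq C\,a(\delta)^{1/2},\qquad\|d(F\circ v)\|_{R_\delta}^2\leq CK_0\,a(\delta)^{1/2},\qquad\|dv\|_{R_\delta}^2\leq K_0\,a(\delta).$$
Since $\sum b_kz^k=w-1/z$, the differential of $\bar z+\sum b_kz^k$ has norm at most $a(\delta)^{1/2}+C\delta^{1/2}$ on $R_\delta$.

The norms over the whole disc are bounded, by (5.1) and the area theorem. Finally, the boundary values match because $v=w$ and $\bar z=1/z$ on the unit circle. ∎

**Proposition 5.3.** *For all $T,\epsilon>0$, the following holds for all sufficiently small $\eta$. If $x$ is $\eta$-good and $d(X,Y)\leq T$, then*
$$\Bigl|\kappa(x)-\frac{A(x)}{\pi^2}\Bigr|\leq\epsilon .$$

*Proof.* In this proof $o(1)$ denotes a quantity that tends to zero with $\eta$, uniformly in everything except $T$.

For the lower bound, apply Lemma 5.1 to the first pair $(U,V)$ of Lemma 5.2. Here $U$ is holomorphic, so $\alpha'=0$. We obtain
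$$\|\alpha\|_X\leq\|dU\|_X+o(1),\qquad\|[\alpha]\|_Y\leq\|\alpha+d\phi\|_Y\leq\|dV\|_Y+o(1).$$
The mean value property on $|z|<1/2$ gives $\alpha(x)=A/\pi+o(1)$. By (5.1),
$$\kappa(x)\geq\frac{2(A/\pi)^2}{2A}-o(1)=\frac A{\pi^2}-o(1).$$

For the upper bound, apply Lemma 5.1 to the second pair. Let $\xi=\alpha+\bar\alpha'+d\phi$ be the resulting closed form. Suppose that $\vartheta\in H^{1,0}(X)$ satisfies $\|\vartheta\|_X^2+\|[\vartheta]\|_Y^2=2$. Let $\psi$ be the $Y$-harmonic representative of $[\vartheta]$, and decompose it into types for $Y$. By (3.1),
$$\|\psi^{1,0}\|_Y^2-\|\psi^{0,1}\|_Y^2=\|\vartheta\|_X^2 .$$
The sum of the same two terms is $\|[\vartheta]\|_Y^2$. So $\|\psi^{1,0}\|_Y=1$.

We compute the pairing of $[\vartheta]$ with $[\xi]$ in two ways. Since $\bar\partial U=d\bar z$,
$$\int_X\vartheta\wedge\xi=\int_X\vartheta\wedge\bar\alpha'=\int_B\vartheta\wedge d\bar z+o(1)=-2\pi i\,\vartheta(x)+o(1).$$
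On the other hand, $dv$ has type $(0,1)$ for $Y$, and $\|dv\|_Y^2=A$. So
$$\Bigl|\int_X\psi\wedge\xi\Bigr|=\Bigl|\int_B\psi^{1,0}\wedge dv\Bigr|+o(1)\leq2\sqrt A+o(1).$$
Thus $|\vartheta(x)|^2\leq A/\pi^2+o(1)$. Take the supremum over $\vartheta$. ∎

**Theorem 5.4.** *For all $T,\epsilon>0$ there is $\eta>0$ as follows. Suppose that $X$ is $\eta$-planar and that $d(X,Y)\leq T$. Then*
$$\Bigl|\,G(X,Y)-\frac1{2\pi}\operatorname{Cap}(X,Y)\Bigr|\leq\epsilon g .$$

*Proof.* It suffices to show that the difference is $o(g)$ along any sequence $(X_n,Y_n)$ with $X_n$ as in Section 4 and $d(X_n,Y_n)\leq T$. By Lemmas 3.1 and 3.2, the difference is
$$\int_X\Bigl(\kappa-\frac A{\pi^2}\Bigr)dm .$$
Fix $\epsilon'>0$ and take $\eta'$ as in Proposition 5.3. The $\eta'$-good points contribute at most $\pi\epsilon'g$ in absolute value. The other points have measure $o(g)$, by Lemma 4.3. On them we use $\kappa\leq b$ and $A\leq\pi$, so they contribute $o(g)$ by Lemma 4.1. Now let $\epsilon'$ tend to zero. ∎

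## 6. Ohm's law

Let $\mathcal C$ be the convex core of $M$, and let $L$ be the total length of its bending lamination. Let $V_R$ be the renormalised volume, normalised to vanish on Fuchsian manifolds. We use four published estimates, each with a constant independent of the genus.

1. $L\leq C(g-1)$ [Bri].
2. $\operatorname{vol}(\mathcal C)\leq V_R+C(g-1)$ [BC].
3. $V_R\leq C\sqrt{g-1}\;d_{\mathrm{WP}}(X,Y)$ [Sch].
4. $d_{\mathrm{WP}}(X,Y)\leq C\sqrt{g-1}\;d(X,Y)$ [Lin].

Put $W=\{1/4\leq u\leq3/4\}\subseteq M$.

**Lemma 6.1.** *We have $\operatorname{vol}(W)\leq C(g-1)(1+d(X,Y))$.*

*Proof.* Suppose that a point lies at distance $s>0$ from the convex hull of the limit set. The support plane at the nearest point cuts off a round disc contained in $\Omega^+$ or in $\Omega^-$. Seen from our point, this disc has visual measure $(1+\tanh s)/2$. If the point projects into $W$, this measure is at most $3/4$, and so $s<1$. Thus $W$ lies in the unit neighbourhood of $\mathcal C$.

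The surface at distance $s$ from $\mathcal C$ has area
$$8\pi(g-1)\cosh^2s+L\sinh s\cosh s .$$
Integrate over $0<s<1$ and apply the four estimates. ∎

**Lemma 6.2.** *There is a closed two-form $\varpi$ on $M$, of pointwise norm at most $C$, whose integral over a generator of $H_2(M;\mathbb Z)$ is $\pm4\pi(g-1)$.*

*Proof.* Let $\Gamma$ act on $\mathbb H^2$ as the Fuchsian group of $X$, and fix $o\in\mathbb H^2$. Let $\mathsf c(\gamma_0,\gamma_1,\gamma_2)$ be the signed area of the geodesic triangle with vertices $\gamma_io$. This is an alternating invariant cocycle, bounded by $\pi$. Its value on the fundamental class is $4\pi(g-1)$.

Fix once and for all a smooth, radial, compactly supported probability kernel on $\mathbb H^3$. Let $\mathcal F$ be a Dirichlet domain for $\Gamma$ in $\mathbb H^3$. Let $\varphi_\gamma$ be the convolution of the kernel with the indicator function of $\gamma\mathcal F$. These functions form an equivariant, locally finite partition of unity. The sum $\sum_\gamma|d\varphi_\gamma|$ is at most the $L^1$ norm of the gradient of the kernel, which is a universal constant. Set
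$$\varpi=\sum_{\gamma_0,\gamma_1,\gamma_2}\mathsf c(\gamma_0,\gamma_1,\gamma_2)\,\varphi_{\gamma_0}\,d\varphi_{\gamma_1}\wedge d\varphi_{\gamma_2}.$$
This form is $\Gamma$-invariant and has norm at most $C$.

The functions $\varphi_\gamma$ define an equivariant map from $\mathbb H^3$ to the simplex with vertex set $\Gamma$. The form $\varpi$ is the pullback of the Whitney form of $\mathsf c$, whose integral over each two-face is the value of $\mathsf c$ there. So $\varpi$ is closed and represents the class of $\mathsf c$ in $H^2(\Gamma;\mathbb R)=H^2(M;\mathbb R)$. ∎

**Theorem 6.3.** *There is a universal $c_1>0$ so that, for all $X$ and $Y$,*
$$\operatorname{Cap}(X,Y)\geq c_1\,\frac{g-1}{1+d(X,Y)} .$$

*Proof.* Suppose that $t\in(0,1)$ is a regular value of $u$. The level set $\{u=t\}$ is a closed surface. Together with $X$ it bounds $\{u\leq t\}$ in the compactification of $M$. So $\varpi$ has the same integral $\pm4\pi(g-1)$ over every such level set. By Fubini's theorem and the Cauchy–Schwarz inequality,
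$$2\pi(g-1)=\Bigl|\int_Wdu\wedge\varpi\Bigr|\leq C\operatorname{Cap}(X,Y)^{1/2}\operatorname{vol}(W)^{1/2}.$$
Square this and apply Lemma 6.1. ∎

## 7. The principal stratum

As in the introduction, $(X,\omega)$ is a Masur–Veech random surface in the principal stratum.

**Theorem 7.1.** *There is a universal $c>0$ so that, for each $T$, the following holds with probability tending to one as $g\to\infty$. Every $Y$ with $t=d(X,Y)\leq T$ satisfies*
$$G(X,Y)\geq\frac{cg}{1+t}\qquad\text{and}\qquad\#\Bigl\{i:\sigma_i\leq\frac12\log\frac{8(1+t)}c\Bigr\}\geq\frac{cg}{2(1+t)} .$$

*Proof.* Put $c=c_1/8\pi$. Take $\eta$ as in Theorem 5.4, for $\epsilon=c/(1+T)$. By Proposition A.1 and Markov's inequality, $X$ is $\eta$-planar with probability tending to one. In that event, Theorems 5.4 and 6.3 give
$$G(X,Y)\geq\frac{2cg}{1+t}-\frac{cg}{1+T}\geq\frac{cg}{1+t}.$$
For any $s>0$ we have $G(X,Y)\leq\#\{i:\sigma_i\leq s\}+4e^{-2s}g$. Take $s=\frac12\log(8(1+t)/c)$. ∎

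For $z\in\mathbb D$, let $Y_z$ be the structure with Beltrami coefficient $z\,\bar\omega/\omega$. Thus $d(X,Y_z)=\operatorname{artanh}|z|$. Let $\nu_z$ be the harmonic measure of $z$ on the unit circle.

**Lemma 7.2.** *For almost every $(X,\omega)$ and every $z\in\mathbb D$,*
$$G(X,Y_z)=\iint\|\Pi(\theta)-\Pi(\theta')\|_{\mathrm{HS}}^2\,d\nu_z(\theta)\,d\nu_z(\theta').$$

*Proof.* Let $Q_z$ be the operator from the proof of Lemma 3.1, for $Y=Y_z$. Put $\Theta_z=(Q_z-1)(Q_z+1)^{-1}$. Its eigenvalues are $\pm\tanh\sigma_i$, so
$$2g-\|\Theta_z\|_{\mathrm{HS}}^2=2G(X,Y_z).$$

The space $H^{1,0}(Y_z)$ is spanned by the classes $e^{-\sigma_i}a_i+\sqrt{-1}\,e^{\sigma_i}{*a_i}$. So it is the graph of $-\Theta_z\colon H^{1,0}(X)\to H^{0,1}(X)$. The period map is holomorphic and $\Theta_z$ is real. Hence $\Theta_z$ is a bounded harmonic function of $z$.

The Masur–Veech measure is invariant under rotation. So, for almost every $(X,\omega)$, almost every ray is regular in the sense of Oseledets. Along such a ray every $\sigma_i$ tends to infinity, because $\lambda_g>0$ [For]. Also, the span of the contracted singular directions converges to the stable subspace. Thus $\Theta_z$ has radial limit $1-2\Pi(\theta)$, whose squared norm is $2g$.

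It follows that $2g-\|\Theta_z\|_{\mathrm{HS}}^2$ is the variance of $1-2\Pi$ under $\nu_z$. This variance is twice the double integral in the statement. ∎

**Theorem 7.3.** *There are universal $c',h_0>0$ so that, for each $h\in(0,h_0)$, the following holds with probability tending to one as $g\to\infty$:*
$$\sup_{|s|\leq h}\ \frac1g\int\|\Pi(\theta+s)-\Pi(\theta)\|_{\mathrm{HS}}^2\,\frac{d\theta}{2\pi}\ \geq\ \frac{c'}{\log(1/h)} .$$

*Proof.* Let $\mu(s)$ be the quantity under the supremum. Note that $\mu\leq2$. Put $r=1-h^2$, so that $\operatorname{artanh}r\leq\log(2/h)$.

Average Lemma 7.2 over $|z|=r$. The angle $\theta$ becomes uniform, and $\theta'-\theta$ is independent of it with law $\nu_{r^2}$. Theorem 7.1 then gives, with probability tending to one,
$$\int\mu(s)\,d\nu_{r^2}(s)\geq\frac c{1+\log(2/h)}.$$
The set $\{|s|>h\}$ has $\nu_{r^2}$-measure at most $C(1-r)/h=Ch$. Therefore
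$$\sup_{|s|\leq h}\mu(s)\geq\frac c{1+\log(2/h)}-Ch,$$
which suffices when $h$ is small. ∎

## Appendix A. From flat to hyperbolic planarity

Scale the random surface $(X,\omega)$ to have flat area $g$. Bowen, Rafi and Vallejos [BRV] prove that it converges locally to the Poisson translation plane. We use the following parts of their work. In each, the radius is fixed and $g\to\infty$.

- **(a)** The flat ball of radius $R$ about a uniformly random point is simply connected with probability tending to one. The same holds about a given labelled zero.
- **(b)** The number of zeros visible from a given labelled zero, within distance $r$, converges to a Poisson variable of mean $8\pi r^2$.

Call a zero *$r$-isolated* if its flat ball of radius $r$ is an embedded cone of angle $4\pi$. By (a) and (b), the expected number of zeros that are not $r$-isolated is at most $(16\pi r^2+o(1))g$.

**Proposition A.1.** *For each $\ell>0$, the expected hyperbolic area of the set of points with hyperbolic injectivity radius less than $\ell$ is $o(g)$.*

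*Proof.* Here "area" means hyperbolic area, unless we say otherwise. Let $f$ be the density of flat area with respect to hyperbolic area. Then $\int f=g$ and
$$\Delta\log f=-2+4\pi\sum_{\omega(p)=0}\delta_p .$$
Fix $\epsilon\in(0,1/2)$.

*The set where $f$ is small.* Suppose that $s$ is a regular value of $f$. The outward flux of $\log f$ from a component of $\{f<s\}$ is non-negative. So that component has area at most $2\pi$ times the number of zeros that it contains.

Near an $\epsilon$-isolated zero we may write $\omega=2\epsilon\,\zeta\,d\zeta$, with $\zeta\in\mathbb D$. The Schwarz lemma gives
$$f\geq\epsilon^2|\zeta|^2(1-|\zeta|^2)^2 .$$
Choose a regular value $s\in(\epsilon^4/4,\epsilon^4/2)$. Then $f>s$ on the circle $|\zeta|=\epsilon$. So the component of $\{f<s\}$ containing this zero lies inside that circle. By the Schwarz lemma again, it has area at most $6\pi\epsilon^2$.

Every other component contains only zeros that are not $\epsilon$-isolated. Adding up, the set $\{f<\epsilon^4/4\}$ has expected area at most $(C\epsilon^2+o(1))g$.

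*The set where $f$ is large nearby.* Let $I(x)$ be the integral of the lift of $f$ over the ball of radius $2\ell+1$ about a lift of $x$. By Fubini's theorem, $\int_XI\leq C_\ell\,g$. So $I\leq C_\ell/\epsilon$ outside a set of area at most $\epsilon g$. At the remaining points, the mean value inequality for $\omega$ bounds $f$ on the ball of radius $2\ell$. The bound depends only on $\ell$ and $\epsilon$.

*The remaining points.* Suppose that $x$ lies in neither exceptional set and has injectivity radius less than $\ell$. Then $x$ lies on an essential loop of hyperbolic length less than $2\ell$. The flat length of this loop is less than some $R=R(\ell,\epsilon)$. So the flat ball of radius $R$ about $x$ is not simply connected. By (a), such points have expected flat area $o(g)$. Since $f\geq\epsilon^4/4$ at each of them, they also have expected hyperbolic area $o(g)$.

The total expected area is at most $(C\epsilon+o(1))g$. Let $\epsilon$ tend to zero. ∎
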